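\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dt}{\partial_t}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Frequency Cascades for the SBO System]
{Finite Time Frequency Cascades for the Periodic Schr\"odinger-Benjamin-Ono System}
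\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periodic Schr\"odinger-Benjamin-Ono system with indefinite energy can form singularities, in contrast with the same system on the line. For every $s$, there are infinitely many values of the parameter $\g$ for which an arbitrarily small $C^s$ force drives the zero solution to blow up in finite time. The singularity is a cascade along the powers of a Pisot number. Without a force, and for every rational $|\g|>1$, we show that generic orbits in $H^{\frac12}(\T)\times L^2(\T)$ are unbounded, and that arbitrarily small data in an endpoint space of the local theory blow up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global behavior of the Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{SBO}
\begin{cases}
iu_t+u_{xx}=\al vu+f,\\
v_t+\g\mathcal Hv_{xx}=\beta(|u|^2)_x+g,
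\end{cases}
\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The short wave $u$ is complex, the long wave $v$ is real, $\mathcal H$ has symbol $-i\,\mathrm{sgn}(n)$, and $\al,\beta,\g\in\R\setminus\{0\}$. The pair $(f,g)$ is a given force. Funakoshi-Oikawa \cite{FO} derived the unforced system for the interaction of a surface wave packet with an internal wave in a deep two-layer fluid.

When $f=g=0$, the flow preserves $\int v$, the mass $\int|u|^2$, and the Hamiltonian
\[
H(u,v)=\frac12\int|u_x|^2-\frac{\al\g}{4\beta}\int\big(|\partial_x|^{\frac12}v\big)^2+\frac\al2\int v|u|^2 .
\]
The quadratic part of $H$ is nonnegative if $\frac{\al\g}\beta<0$ and indefinite if $\frac{\al\g}\beta>0$. Since \eqref{SBO} is mass-subcritical, one may ask whether the mass alone prevents singularities, whatever the sign.

On the line, it does. For $|\g|\ne1$, Bekiranov-Ogawa-Ponce \cite{BOP} proved local well-posedness in $H^s(\R)\times H^{s-\frac12}(\R)$, $s\ge0$. Angulo-Matheus-Pilod \cite{AMP}, using the method of \cite{CHT}, showed that these solutions are global for both signs.

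On the circle, with $|\g|\neq1$, the system is locally well-posed for $s\geq\frac12$, and globally well-posed in $H^1\times H^{\frac12}$ if $\frac{\al\g}\beta<0$; see \cite{AMP}. Oh \cite{OH} extended the local theory to
\[
\mathrm H^{s_1,s_2}=H^{s_1,s_2}\times H^{s_1-\frac12,s_2-\frac12},\qquad
\|\phi\|_{H^{s_1,s_2}}=\|\phi\|_{H^{s_1}}+\sup_n\jb n^{s_2}|\ft\phi(n)|.
\]
His bilinear estimates hold for $s_1<\frac12\le s_2<2s_1$. He used them to prove the invariance of the Gibbs measure and almost sure global well-posedness, again for $\frac{\al\g}\beta<0$.

We show that this sign condition reflects a real obstruction on $\T$. The first result, proved in the Appendix, is for the unforced system.

\begin{theorem}\label{THM:free}
Let $f=g=0$, $\frac{\al\g}\beta>0$, and let $\g$ be rational with $|\g|>1$.

\textup{(a)} For a residual set of data in $H^{\frac12}(\T)\times L^2(\T)$, the solution is unbounded in this space on its maximal forward interval of existence.

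\textup{(b)} For $\frac14<s_1<\frac12$, there are arbitrarily small data in $\mathrm H^{s_1,\frac12}$ whose solutions blow up in this space in finite time.

The same conclusions hold for a residual set of $|\g|\in(1,\infty)$.
\end{theorem}

The data in (b) are already of critical size at arbitrarily high frequencies. Our main goal is to produce a singularity from a regular state. To see what is required, take $\al=\beta=1$ and $\g>1$. The modes $\ft u(k)$, $\ft u(k')$, $\ft v(n)$ with $n=k'-k>0$ interact with the phase
\begin{equation}\label{Omega}
\Omega(k,k')=\g n^2-k'^2+k^2=(\g-1)\,n\,(k'-\ld k),\qquad \ld:=\frac{\g+1}{\g-1}.
\end{equation}
Within this triad, a wave of amplitude $a$ at frequency $k$ amplifies the other two modes when $a$ exceeds the threshold $|\Omega|/(2\sqrt n)$. As $a$ is bounded by the mass, an infinite cascade calls for integers with $|k_{j}-\ld k_{j-1}|\lesssim k_j^{-1/2}$. This points to Pisot numbers $\ld$.

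An infinite chain is not enough. For a regular solution each new level starts out extremely small, so its growth takes more and more of its own natural periods. The earlier levels have to persist during all that time. A difficulty of this kind makes the inviscid Obukhov shell model with geometric frequencies globally regular (Kiselev-Zlato\v s \cite{KZ}).

We therefore use a chain that is \emph{not} exactly resonant. If $\ld^2-m\ld+2=0$ with $m$ a large integer, there are integers $k_j\sim\ld^j$ with $\Omega(k_{j-1},k_j)\sim2^j$. The thresholds are then of size $2^jk_j^{-1/2}$. The state in which every level sits near its threshold is an approximate relative equilibrium with finite mass and infinite $H^{\frac12}$ norm. It can be assembled one level at a time, slowly compared with the periods $2^{-j}$, and still in finite total time. Each new level requires a small adjustment of the level below, which requires a smaller adjustment of the next one, and so on. This leads to our main result.

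\begin{theorem}\label{THM:main}
For every integer $s\ge2$ there is $m_0$ with the following property. Let $m\ge m_0$ be an integer, and suppose that
\[
|\g|=\frac{\ld+1}{\ld-1},\qquad \ld=\frac{m+\sqrt{m^2-8}}2,\qquad \frac{\al\g}\beta>0 .
\]
Then, for every $\eps>0$, there are $T<\infty$ and $f,g\in C^s(\T\times\R)$, supported in $\{0\le t\le T+1\}$, with $g$ real and
\[
\|f\|_{C^s(\T\times\R)}+\|g\|_{C^s(\T\times\R)}<\eps,
\]
such that the solution of \eqref{SBO} with zero initial data belongs to $C^{s+1}(\T\times[0,T))$ and blows up at time $T$. More precisely, $|u|<\eps$ on $\T\times[0,T)$, while
\begin{equation}\label{rate}
\min\big(\|u(t)\|_{H^{\frac12}},\|v(t)\|_{L^1}\big)\ge c\,2^{\frac T{T-t}}
\end{equation}
for some $c>0$ and all $t<T$ close to $T$.
\end{theorem}

The solution is unique, since $C^3$ functions belong locally in time to the spaces in which the bilinear estimates of \cite{AMP} hold. If $\frac{\al\g}\beta<0$, Gronwall's inequality for the mass and the Hamiltonian excludes \eqref{rate} for every $C^2$ force.

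We point out two limitations. For a fixed $\g$, our force has only finitely many derivatives. Moreover, we do not decide whether smooth solutions of the unforced system can blow up.

Transfer to high frequencies along chains of resonances goes back to Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}. Finite time cascades were found for model resonant systems by Biasi \cite{B} and Biasi-G\'erard \cite{BG}. Building a singularity scale by scale, while leaving a regular error as a force, is the approach of C\'ordoba-Mart\'inez-Zoroa \cite{CMZ} to the Euler equations. Palasek \cite{P} obtained blow-up for Obukhov models with super-exponential frequencies, a choice which \eqref{Omega} does not allow. Prescribing the end of a chain and solving back towards the input is familiar in control theory as flatness \cite{FLMR}.

Once \eqref{SBO} is reduced to a lattice system, the Riccati equation behind Theorem \ref{THM:free} is the one noted for the Obukhov model by Cheskidov-Dai-Palasek \cite{CDP}. The passage from instability to generic unboundedness follows Hani \cite{H}. See also Wang \cite{W} for blow-up of the Zakharov system on $\T^2$ below the regularity of its local theory.

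\section{Notations}

The reflection $x\mapsto-x$ changes the signs of $\beta$ and $\g$. Using it, and multiplying $u$ and $v$ by constants, we assume from now on that $\al=\beta=1$ and $\g>1$. We write $\phi=\sum\ft\phi(n)e^{inx}$ and $\jb n=1+|n|$.

The rest of this section concerns Theorem \ref{THM:main}. Put
\[
d=200(2s+3),\qquad r=s+1+\lceil(4s+4)\log_2\ld\rceil ,
\]
and choose $m_0$ so that, for $m\ge m_0$,
\begin{equation}\label{large}
\ld\ge\max\big(2^{300},\,1000d^2,\,2d(r+1)\big).
\end{equation}
The cascade starts at a level $j_0$, which is chosen last and is as large as needed. Implicit constants and exponents $C$ may depend on $s$ and $m$, but never on $j_0$ or on the level. A quantity is $o(1)$ if it tends to $0$ as $j_0\to\infty$, uniformly in the levels $j\ge j_0$. We set
\[
T=\ld^{(2s+1)j_0},\qquad t_j=T(1-1/j).
\]

For a real function $h\in W^{r,\infty}(0,T)$, let
\[
\|h\|_j=\sum_{p=0}^r\frac{(Tj^{-4})^p}{p!}\|h^{(p)}\|_{L^\infty}.
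\]
For complex $h$, let $\|h\|_j=\|\RE h\|_j+T\|\IM h\|_j$. This is the norm of a real Banach algebra, with $\|1\|_j=\|i/T\|_j=1$. The factor $T$ records that imaginary parts are small. We have
\begin{equation}\label{compare}
\|h\|_K\le\|h\|_J\le(K/J)^{4r}\|h\|_K\quad(J\le K),\qquad \|h\|_{W^{r,\infty}}\lesssim J^{4r}\|h\|_J .
\end{equation}

We also need a smoothed time derivative $\partial_j$. In the variable $t/T\in[0,1]$, extend $h$ by higher order reflection, and convolve at scale $2^{-j/2}$ with a real $C_c^\infty$ kernel of integral one whose first $r$ moments vanish. Let $\partial_jh$ be the $t$-derivative of the result. Then $\partial_j$ is continuous on $C[0,T]$ and preserves real functions. Since $2^{(r-s-1)/2}\ge\ld^{2s+2}$, the usual mollifier estimates give
\begin{equation}\label{smooth}
\|i\partial_jh\|_j\lesssim j^C2^{j/2}\|h\|_j,\qquad
\|(\dt-\partial_j)h\|_{C^s}\lesssim j^C\ld^{-(2s+2)j}\|h\|_j .
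\end{equation}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Level $j$ is switched on by the function $y_j$ given by
\[
\log y_j(t)=-(2s+3)\,j\log\ld\cdot\chi\Big(\frac{t_{j+1}-t}{t_{j+1}-t_j}\Big).
\]
It is nondecreasing, $y_{j+1}\le y_j$, and
\begin{equation}\label{switch}
y_j=\ld^{-(2s+3)j}\ \text{ on }[0,t_j],\qquad y_j=1\ \text{ on }[t_{j+1},T].
\end{equation}
As $T^p|\dt^p\log y_j|\lesssim j^{3p}$ for $1\le p\le r+1$, we have, for large $j_0$,
\begin{equation}\label{ynorm}
\|y_J\|_J\le2,\qquad\|y_K/y_J\|_K\le2\quad(j_0\le J\le K).
\end{equation}

\section{Resonances along a Pisot Sequence}

Let $\ld'=2/\ld$ be the second root of $x^2-mx+2$, and define
\[
k_j=\frac{\ld^j-\ld'^j}{\ld-\ld'},\qquad n_j=k_j-k_{j-1}.
\]
These are integers, since $k_0=0$, $k_1=1$ and $k_{j+1}=mk_j-2k_{j-1}$. We have $k_j-\ld k_{j-1}=\ld'^{j-1}>0$ and $\ld^{j-1}\le k_j\le\ld^j$ for $j\geq1$. By \eqref{Omega}, $\Omega_j:=\Omega(k_{j-1},k_j)=\frac{2}{\ld-1}n_j\ld'^{j-1}$. Put
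\[
\om_j=\frac{2^{j+1}}{3(\ld-\ld')},\qquad\sigma_j=\frac{\om_{j+1}}{\sqrt{n_{j+1}}}\sim2^j\ld^{-j/2}.
\]
Then
\begin{equation}\label{ratios}
\Omega_j/\om_j=\tfrac32+o(1),\qquad\sigma_{j+1}^2/\sigma_j^2=4/\ld+o(1).
\end{equation}

Products of waves in the chain are indexed by finitely supported integer sequences $\ell=(\ell_j)_{j\ge j_0}$. Let $e_j$ be the standard basis. For $\ell\ne0$, set
\[
J(\ell)=\max\{j:\ell_j\ne0\},\qquad|\ell|_*=\sum_jj|\ell_j|,\qquad q(\ell)=\sum_j\ell_jk_j .
\]
We call $J(\ell)$ the \emph{level} of $\ell$. The indices for $u$ and for $v$, and their divisors, are
\begin{align*}
\LL_1&=\Big\{\ell:\sum\ell_j=1\Big\},& D_\ell&=q(\ell)^2-\sum\ell_jk_j^2,\\
\LL_0&=\Big\{\ell\neq0:\sum\ell_j=0\Big\},& D_\ell&=\g q(\ell)|q(\ell)|-\sum\ell_jk_j^2 .
\end{align*}
An index $\ell$ of level $J$ is \emph{admissible} if $|\ell|_*\le dJ$. An admissible index is \emph{resonant} if $\ell\in\LL_1$ and $q(\ell)=k_J$, or if $\ell\in\LL_0$ and $|q(\ell)|=n_J$. The other admissible elements of $\LL_1\cup\LL_0$ are called \emph{harmonics}. Each level contains finitely many admissible indices.

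\begin{lemma}\label{LEM:digits}
Let $\ell\neq0$ have level $J$.

\textup{(a)} If $q(\ell)=0$, then $|\ell|_*\ge\ld J/2$. In particular, $\sum|\ell_j|\ge\ld/2$.

\textup{(b)} If $|\ell|_*\le3dJ$, then $\frac12k_J\le|q(\ell)|\le3dk_J$. If in addition $q(\ell)\in\{k_j,n_j\}$, then $J=j$ and $\ell_J=1$.
\end{lemma}

\begin{proof}
For $p=1,2$, the sequence $k_j^p/j$ is increasing, and $k_J\ge\ld k_{J-1}$. Hence
\begin{equation}\label{digits}
\sum_{j\le J}|\ell_j|k_j^p\le\frac{|\ell|_*}Jk_J^p,\qquad
\sum_{j<J}|\ell_j|k_j^p\le\frac{2|\ell|_*}{\ld J}k_J^p .
\end{equation}
This gives (a) and the bounds in (b). If $q(\ell)\in\{k_j,n_j\}$, these bounds yield $k_J\le2k_j\le12dk_J$, so $J=j$ by \eqref{large}. Then \eqref{digits} forces $\ell_J=1$.
\end{proof}

\begin{lemma}\label{LEM:div}
Let $\ell$ be a harmonic of level $J$. Then $|D_\ell|\ge k_J$. Moreover, $|D_\ell|\gtrsim k_J^2$ unless $(\ell_J,\ell_{J-1})$ equals $(1,0)$ when $\ell\in\LL_1$, or $\pm(1,-1)$ when $\ell\in\LL_0$.
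\end{lemma}

\begin{proof}
In $\LL_0$ we have $D_{-\ell}=-D_\ell$, so there we may assume $\ell_J>0$, and thus $q(\ell)>0$. By \eqref{digits} and $\g-1\le3/\ld$,
\[
\big|D_\ell/k_J^2-(\ell_J^2-\ell_J)\big|\le20d^2/\ld<1 .
\]
This proves $|D_\ell|\ge k_J^2$ when $\ell_J\ne1$.

Let $\ell_J=1$. Write $\ell=\ell^0+\ell'$, where $\ell^0=e_J$ in $\LL_1$ and $\ell^0=e_J-e_{J-1}$ in $\LL_0$. Since $\ell$ is not resonant, $q':=q(\ell')$ is a nonzero integer. Also $J':=J(\ell')<J$ and $|\ell'|_*\le dJ$, so that $|q'|\le2dk_J/\ld$. With $\g_*=1$ or $\g$, respectively,
\[
D_\ell=D_{\ell^0}+\g_*\big(2q(\ell^0)+q'\big)q'-\sum\ell_j'k_j^2 .
\]
The first term is $0$ or $\Omega_J$, and is at most $k_J/10$. The second has modulus at least $1.9k_J|q'|$. The third has modulus at most $\frac12k_J|q'|$. Indeed, if $J'\ge J/3$, then $|q'|\ge\frac12k_{J'}$ by Lemma \ref{LEM:digits}, and the sum is bounded by $3dk_{J'}^2\le6dk_J|q'|/\ld$. If $J'<J/3$, it is bounded by $dJ\ld^{2J/3}\le\frac12k_J$.

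Hence $|D_\ell|\ge k_J|q'|$. Finally, if $\ell_{J-1}\ne\ell^0_{J-1}$, then $J'=J-1$ and $|q'|\ge\frac12k_{J-1}$.
\end{proof}

We regard a family $W=(W_\ell(t))$ as the coefficients of a Fourier series in infinitely many angles. Thus $WW'$ denotes convolution in $\ell$, and $(\cj W)_\ell=\cj{W_{-\ell}}$. Define
\[
[W]_J=\sum_{J(\ell)=J}\ld^{|\ell|_*/100}\,\|W_\ell/y_J\|_J .
\]
Consider the terms of $WW'$ whose factors have levels $J_1$ and $J_2$, and let $K=\max(J_1,J_2)$. They contribute to level $J$ only if $J=K$ or $J<J_1=J_2$. By \eqref{compare}, \eqref{ynorm} and the subadditivity of $|\cdot|_*$, any subcollection of these terms contributes at most
\begin{equation}\label{product}
4K^{4r}[W]_{J_1}[W']_{J_2}
\end{equation}
to $[WW']_J$.

\section{Construction of the Blow-up Solution}

We look for a solution of the form
\begin{equation}\label{ansatz}
u=\sum_{\ell\in\LL_1}U_\ell(t)e^{i\ell\cdot\Theta},\qquad v=\sum_{\ell\in\LL_0}V_\ell(t)e^{i\ell\cdot\Theta},\qquad V_{-\ell}=\cj{V_\ell},
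\end{equation}
where
\[
\Theta_j=k_jx-\theta_j(t),\qquad\theta_j(t)=k_j^2t+\int_0^t\nu_j,\qquad\nu_j=\om_jN_j .
\]
The \emph{main} coefficients are
\[
U_{e_j}=a_j=\sigma_jy_jA_j\quad(j\ge j_0),\qquad V_{e_j-e_{j-1}}=b_j=\sqrt{n_j}\,a_je^{w_j}\quad(j>j_0),
\]
together with $V_{e_{j-1}-e_j}=\cj{b_j}$. Here $w_j=\xi_j+i\phi_j$, and $A_j,N_j,\xi_j,\phi_j$ are real functions of $t$. All other nonzero coefficients are indexed by harmonics; we denote these parts of $U$ and $V$ by $U^h$ and $V^h$. By convention, $a_{j_0-1}=A_{j_0-1}=b_{j_0}=w_{j_0}=0$.

Let $c_j=1-4^{j_0-j}$ and $\eta=10^{-2}$. Then $c_{j_0}=0$, and for $j>j_0$,
\begin{equation}\label{cj}
\tfrac34\le c_j<1,\qquad2c_j=\tfrac12c_{j-1}+\tfrac32 .
\end{equation}
Let $\KK$ be the set of all $(A,N,w,U^h,V^h)$ such that, for every $j\ge j_0$,
\begin{gather*}
\|A_j-c_{j+1}\|_j\le\eta,\qquad\|N_j-c_j\|_j\le2\eta,\qquad\|w_j\|_j\le\eta^2,\\
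[U^h]_j\le\ld^{-1.3j},\qquad[V^h]_j\le\ld^{-0.8j}.
\end{gather*}
By the Arzel\`a-Ascoli theorem, $\KK$ is a nonempty compact convex subset of a countable product of copies of $C[0,T]$. Since $2\le\ld^{1/300}$, on $\KK$ we have
\begin{equation}\label{UV}
[U]_J\lesssim\ld^{-0.48J},\qquad[V]_J\lesssim\ld^{0.03J}.
\end{equation}

Define $(f,g)$ by substituting \eqref{ansatz} into \eqref{SBO}. The coefficients of $e^{i\ell\cdot\Theta}$ in $f$ and in $ig$ are, respectively,
\begin{equation}\label{coeff}
\begin{aligned}
&(i\dt+\ell\cdot\nu-D_\ell)U_\ell-(VU)_\ell,\\
&(i\dt+\ell\cdot\nu-D_\ell)V_\ell+q(\ell)(U\cj U)_\ell .
\end{aligned}
\end{equation}
Different indices can have the same spatial frequency. We collect the resonant ones by defining $E_j$ and $F_j$ through
\begin{align*}
\om_ja_jE_j&=\sum_{q(\ell)=k_j}(VU)_\ell\,e^{-i(\ell-e_j)\cdot\theta}-b_ja_{j-1}-\cj{b_{j+1}}a_{j+1},\\
\om_jb_jF_j&=n_ja_ja_{j-1}-n_j\sum_{q(\ell)=n_j}(U\cj U)_\ell\,e^{-i(\ell-e_j+e_{j-1})\cdot\theta}.
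\end{align*}
The sums run over admissible $\ell$ in $\LL_1$ and $\LL_0$, respectively. Put
\[
L_j=\log(y_jA_j),\qquad G_j=2A_j(a_{j+1}/a_j)^2e^{\cj{w_{j+1}}},
\]
and
\begin{align*}
\cA_j&=\frac i{\om_j}\dt L_j+N_j-A_{j-1}e^{w_j}-G_j-E_j,\\
\cB_j&=\frac i{\om_j}\dt(L_j+w_j)+N_j-\frac{N_{j-1}}2-\frac{\Omega_j}{\om_j}+A_{j-1}e^{-w_j}-F_j .
\end{align*}
Here $F_j$ and $\cB_j$ are defined for $j>j_0$. Since $\sqrt{n_j}\,a_{j-1}=\om_jy_{j-1}A_{j-1}$, the resonant terms of $f$ at frequency $k_j$, and of $ig$ at frequency $n_j$, add up to
\begin{equation}\label{resterms}
\begin{aligned}
&\om_ja_j\big(\cA_j+(1-y_{j-1})A_{j-1}e^{w_j}+(1-y_j)G_j\big)e^{i\Theta_j},\\
&\om_jb_j\big(\cB_j-(1-y_{j-1})A_{j-1}e^{-w_j}\big)e^{i(\Theta_j-\Theta_{j-1})}.
\end{aligned}
\end{equation}

Write $\widetilde\partial_JW=y_J\partial_J(W/y_J)+(\dt\log y_J)W$. Theorem \ref{THM:main} will follow from the next proposition.

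\begin{proposition}\label{PROP:fix}
For large $j_0$, there is a point of $\KK$ with the following properties. For every harmonic $\ell$, of level $J$,
\begin{equation}\label{harm}
\begin{aligned}
U_\ell&=D_\ell^{-1}\big((i\widetilde\partial_J+\ell\cdot\nu)U_\ell-(VU)_\ell\big)&&\text{if }\ell\in\LL_1,\\
V_\ell&=D_\ell^{-1}\big((i\widetilde\partial_J+\ell\cdot\nu)V_\ell+q(\ell)(U\cj U)_\ell\big)&&\text{if }\ell\in\LL_0 .
\end{aligned}
\end{equation}
Moreover, $\RE\cA_j=0$ for $j\ge j_0$, and for $j>j_0$,
\begin{align}
\cB_j&=i\om_j^{-1}(\dt-\partial_j)(L_j+w_j),\label{Bj}\\
\IM\cA_j&=e^{2\xi_j}\IM\cB_j-2(a_{j+1}/a_j)^2e^{2\xi_{j+1}}\IM\cB_{j+1}.\label{Aj}
\end{align}
\end{proposition}

We first estimate the harmonics and their effect on the chain.

\begin{lemma}\label{LEM:harm}
Let $U'$ and $V'$ be the families given by the right-hand sides of \eqref{harm}. On $\KK$, we have $[U']_J\le\ld^{-1.3J}$, $[V']_J\le\ld^{-0.8J}$ and $V'_{-\ell}=\cj{V'_\ell}$.
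\end{lemma}

\begin{proof}
The symmetry follows because $D_\ell$, $q(\ell)$ and $\ell\cdot\nu$ are odd on $\LL_0$. By \eqref{smooth} and $\|\ell\cdot\nu\|_J\lesssim J2^J$, the operator $D_\ell^{-1}(i\widetilde\partial_J+\ell\cdot\nu)$ has norm $O(J^C2^J\ld^{-J})=o(1)$ for $[\,\cdot\,]_J$. For the products we use \eqref{product}, \eqref{UV} and Lemma \ref{LEM:div}. We omit factors $J^C$ below.

\smallskip
\noindent$\bullet$ {\bf Part 1:} The term $D_\ell^{-1}(VU)_\ell$.

Suppose that the factor $U$ has level $K\ge J-1$. Then the factor $V$ has level at most $K+1$, and these terms contribute
\[
\lesssim\ld^{-J}\sum_{K\ge J-1}K^{4r}\ld^{-0.48K+0.03K}\lesssim\ld^{-1.45J}.
\]
Otherwise $U$ has level at most $J-2$ and $V$ has level $J$. If $V$ is a harmonic, the contribution is $\lesssim\ld^{-1.8J}$. If $V$ is a main coefficient, then $(\ell_J,\ell_{J-1})=\pm(1,-1)$. Thus $|D_\ell|\gtrsim\ld^{2J}$, and the contribution is $\lesssim\ld^{-1.97J}$.

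\smallskip
\noindent$\bullet$ {\bf Part 2:} The term $q(\ell)D_\ell^{-1}(U\cj U)_\ell$.

We always have $|q(\ell)/D_\ell|\lesssim1$. Pairs with both levels at least $J-1$ contribute $\lesssim\ld^{-0.96J}$. In any other pair, one level equals $J$ and the other is at most $J-2$. If the factor of level $J$ is a harmonic, we get $\lesssim\ld^{-1.3J}$. If it is a main coefficient, then $(\ell_J,\ell_{J-1})=\pm(1,0)$. Thus $|q(\ell)/D_\ell|\lesssim\ld^{-J}$, and we get $\lesssim\ld^{-1.48J}$.

\smallskip
Each exponent is strictly better than required, so the lemma holds for large $j_0$.
\end{proof}

\begin{lemma}\label{LEM:EF}
On $\KK$, we have $\|E_j\|_j,\ \|F_j\|_j\le\ld^{-j/4}$.
\end{lemma}

\begin{proof}
The exponentials in $E_j$ and $F_j$ are $e^{-i\ell'\cdot\theta}$ with $q(\ell')=0$ and $|\ell'|_*\le|\ell|_*$. Suppose that $\ell'\ne0$ has level $J'$. By Lemma \ref{LEM:digits}(a) and \eqref{large},
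\[
(2s+3)(r+1)J'\le|\ell'|_*/200 .
\]
The derivatives of $\ell'\cdot\theta$ of orders $1,\dots,r$ are $O(|\ell'|_*\ld^{2J'})$, and $T\le\ld^{(2s+1)J'}$. Hence
\[
\|e^{-i\ell'\cdot\theta}\|_j\lesssim T^{r+1}\big(|\ell'|_*\ld^{2J'}\big)^r\le|\ell'|_*^r\ld^{|\ell'|_*/200}\lesssim\ld^{|\ell|_*/100}.
\]
These factors are therefore absorbed by the weight in $[\,\cdot\,]_j$.

Now consider a pair of coefficients occurring in one of the two sums. By Lemma \ref{LEM:digits}(b), its total index $\ell$ has level $j$, and $\ell_j=1$.

If both coefficients are main, then $\sum|\ell'_p|\le4$, so $\ell'=0$ by Lemma \ref{LEM:digits}(a). These pairs give exactly the terms subtracted in the definitions of $E_j$ and $F_j$.

Next, the pair cannot consist of a main coefficient and a harmonic of strictly lower level. The main coefficient would have to be $a_j$ or $b_j$, without conjugation. The harmonic would then be either an index in $\LL_0$ with $q=0$, or an index in $\LL_1$ with $q=k_{j-1}$. By Lemma \ref{LEM:digits}(b), there is no such harmonic.

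Thus, in every remaining pair, the larger level $K\ge j$ is attained by a harmonic. Note that $\|y_j/(\om_ja_j)\|_j\lesssim\ld^{j/2}$ and $\|n_jy_j/(\om_jb_j)\|_j\lesssim\ld^j$. By \eqref{product} and \eqref{UV},
\[
\|E_j\|_j\lesssim\ld^{j/2}\sum_{K\ge j}K^{4r}\big(\ld^{-0.8K}+\ld^{-1.27K}\big),\qquad
\|F_j\|_j\lesssim\ld^{j}\sum_{K\ge j}K^{4r}\ld^{-1.3K}.
\]
Both are $O(j^C\ld^{-0.3j})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:fix}]
The main point is to solve the equations at level $j$ for the amplitude $A_{j-1}$ of the level \emph{below}. Let $I_j=a_j^2e^{2\xi_j}$ and
\[
R_j=\om_jI_j\IM F_j-\om_{j+1}I_{j+1}\IM F_{j+1}-\om_ja_j^2\IM E_j .
\]
Define a map on $\KK$ by taking $U',V'$ from Lemma \ref{LEM:harm} and
\begin{align}
N_j'&=\RE\big(A_{j-1}e^{w_j}+G_j+E_j\big),\label{M1}\\
A_{j-1}'&=\frac{\frac12N_{j-1}+\om_j^{-1}(\Omega_j+\partial_j\phi_j)+\RE(F_j-E_j-G_j)}{2\RE\cosh w_j},\label{M2}\\
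\phi_j'&=\arcsin\Big(\frac{e^{\xi_j}}{A_{j-1}}\big(\om_j^{-1}\partial_j(L_j+\xi_j)-\IM F_j\big)\Big),\label{M3}\\
\xi_j'&=\frac12\log\Big(1+\frac{I_{j+1}}{a_j^2}+\frac2{a_j^2}\int_0^tR_j\Big).\label{M4}
\end{align}
Primes denote the new values. Here $j\ge j_0$ in \eqref{M1}, and $j>j_0$ in the other formulas.

\smallskip
\noindent$\bullet$ {\bf Part 1:} The map sends $\KK$ into itself.

By \eqref{compare}, the norms at adjacent levels agree up to a factor $1+o(1)$. By \eqref{ynorm} and \eqref{ratios}, $\|(a_{j+1}/a_j)^2\|_j\le100/\ld$. Hence
\[
\|G_j\|_j+\|I_{j+1}/a_j^2\|_j\le10^3/\ld\le\eta^4 .
\]
Using Lemma \ref{LEM:EF}, we obtain
\[
\|N_j'-c_j\|_j\le\eta+3\eta^2+o(1)\le2\eta.
\]
Since $\|L_j\|_j\lesssim j$, \eqref{smooth} gives
\begin{equation}\label{slow}
T\om_j^{-1}\big(\|\partial_j\phi_j\|_j+\|\partial_j(L_j+\xi_j)\|_j\big)\lesssim j^C2^{-j/2}=o(1).
\end{equation}
By \eqref{ratios} and \eqref{cj}, the numerator in \eqref{M2} differs from $2c_j$ by at most $\eta+\eta^4+o(1)$ in norm. The denominator differs from $2$ by at most $2\eta^4$. Hence $\|A_{j-1}'-c_j\|_{j-1}\le0.6\eta$. Also, \eqref{slow} and $T\|\IM F_j\|_j\le\|F_j\|_j$ give $T\|\phi_j'\|_j=o(1)$.

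For \eqref{M4}, write $R_j=\sigma_j^2y_j^2h$. By Lemma \ref{LEM:EF}, $T\|h\|_j\lesssim2^j\ld^{-j/4}$. Let $z=y_j^{-2}\int_0^ty_j^2h$. Since $y_j$ is nondecreasing, $|z|\le T\|h\|_{L^\infty}$. Differentiating
\[
\dt z=h-2(\dt\log y_j)z
\]
repeatedly, we get $\|z\|_j\lesssim T\|h\|_j=o(1)$. As $a_j^{-2}\int_0^tR_j=z/A_j^2$, it follows that $\|\xi_j'\|_j\le\eta^3$. Thus $\|w_j'\|_j\le\eta^2$.

\smallskip
\noindent$\bullet$ {\bf Part 2:} The fixed point.

By \eqref{product} and \eqref{UV}, the series defining each $(VU)_\ell$ and $(U\cj U)_\ell$ converge uniformly on $\KK$. The operators $\partial_j$ are continuous on $C[0,T]$. Hence each coordinate of the map is continuous, and the Schauder-Tychonoff theorem provides a fixed point.

At this point \eqref{harm} holds, and \eqref{M1} says that $\RE\cA_j=0$. Substituting \eqref{M1} and \eqref{M2} into $\RE\cB_j$, and \eqref{M3} into $\IM\cB_j$, we obtain \eqref{Bj}.

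Finally, let $\Pi_j=\om_ja_j^2A_{j-1}\IM e^{w_j}$. Since $\om_ja_j^2\IM G_j=-\Pi_{j+1}$, we have
\begin{align*}
\om_ja_j^2\IM\cA_j&=\tfrac12\dt a_j^2-\Pi_j+\Pi_{j+1}-\om_ja_j^2\IM E_j,\\
\om_jI_j\IM\cB_j&=\tfrac12\dt I_j-\Pi_j-\om_jI_j\IM F_j .
\end{align*}
This yields the Manley-Rowe type identity
\[
\om_jI_j\IM\cB_j-\om_{j+1}I_{j+1}\IM\cB_{j+1}-\om_ja_j^2\IM\cA_j
=\tfrac12\dt(I_j-I_{j+1}-a_j^2)-R_j .
\]
The right-hand side vanishes by \eqref{M4}, which proves \eqref{Aj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Take the point given by Proposition \ref{PROP:fix}. For $\ell$ of level $J$ and $p\le s+1$,
\begin{equation}\label{phase}
\|e^{i\ell\cdot\Theta}\|_{C^p(\T\times[0,T])}\lesssim\big(|\ell|_*\ld^{2J}\big)^p .
\end{equation}
By \eqref{switch} and \eqref{UV}, the part of \eqref{ansatz} of level $J$ has norm $O(J^C\ld^{-0.97J})$ in $C^{s+1}(\T\times[0,t_J])$. Hence $u,v\in C^{s+1}(\T\times[0,T))$, the computation \eqref{coeff} is justified for $t<T$, and
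\begin{equation}\label{early}
\|(u,v)\|_{C^{s+1}(\T\times[0,1])}=o(1).
\end{equation}
Also $|u|\le\sum_J[U]_J=o(1)$ on $\T\times[0,T)$.

We claim that the part of $(f,g)$ of level $J$ has norm $O(\ld^{-J/2})$ in $C^s(\T\times[0,T])$, on the \emph{closed} time interval. There are four kinds of terms.

\smallskip
\noindent(i) \emph{Indices that are not admissible.} Only the products in \eqref{coeff} are present, and $[VU]_J+[U\cj U]_J\lesssim J^C\ld^{0.03J}$. Since $|\ell|_*>200(2s+3)J$, we have
\[
\big(|\ell|_*\ld^{2J}\big)^{s+1}\lesssim\ld^{|\ell|_*/100}\ld^{-J}.
\]
This absorbs \eqref{phase} and the factor $q(\ell)$. The contribution is $O(J^C\ld^{-0.97J})$.

\smallskip
\noindent(ii) \emph{Harmonics.} By \eqref{harm}, the coefficients \eqref{coeff} equal $iy_J(\dt-\partial_J)(W_\ell/y_J)$ with $W=U$ or $V$. By \eqref{smooth} and \eqref{phase}, they contribute $O(J^C\ld^{-2J})$.

\smallskip
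\noindent(iii) \emph{The terms of \eqref{resterms} containing $1-y_{J-1}$ or $1-y_J$.} They carry one of the factors
\begin{align*}
(1-y_{J-1})y_J&=\ld^{-(2s+3)J}(1-y_{J-1}),\\
(1-y_J)y_{J+1}^2/y_J&=\ld^{-(2s+3)(J+1)}(1-y_J)\,y_{J+1}/y_J,
\end{align*}
where we used \eqref{switch}. Since $\om_J\sqrt{n_J}\,\sigma_J\lesssim4^J$, they contribute $O(J^C4^J\ld^{-3J})$.

\smallskip
\noindent(iv) \emph{The terms of \eqref{resterms} containing $\cA_J$ or $\cB_J$.} For $J>j_0$, \eqref{Bj}, \eqref{Aj} and \eqref{smooth} give
\[
\|\cA_J\|_{C^s}+\|\cB_J\|_{C^s}\lesssim J^C\ld^{-(2s+2)J}.
\]
The contribution is $O(J^C4^J\ld^{-2J})$. At the lowest level,
\[
\cA_{j_0}=i\big(\om_{j_0}^{-1}\dt L_{j_0}-\IM G_{j_0}-\IM E_{j_0}\big).
\]
By the definition of $\|\cdot\|_{j_0}$, a time derivative and an imaginary part each gain a factor $T^{-1}$. Thus $\|\cA_{j_0}\|_{C^s}\lesssim j_0^CT^{-1}$, and the contribution is $O(j_0^C\ld^{2sj_0}T^{-1})=O(j_0^C\ld^{-j_0})$.

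\smallskip
This proves the claim. Summing over $J$, we see that $f$ and $g$ extend to $C^s(\T\times[0,T])$ with norm $O(\ld^{-j_0/2})$. The function $g$ is real because $v$ is.

To start from rest, replace $(u,v)$ by $(\chi(t)u,\chi(t)v)$. The new force is
\[
\chi f+i\chi'u+(\chi-\chi^2)vu,\qquad\chi g+\chi'v+(\chi-\chi^2)(|u|^2)_x .
\]
By \eqref{early}, its $C^s$ norm is $o(1)$. Extend it by zero for $t<0$, and by higher order reflection and a cutoff for $t>T$. For large $j_0$, it has the stated support and size.

Finally, no harmonic of $u$ has frequency $k_j$ and no harmonic of $v$ has frequency $n_j$, by Lemma \ref{LEM:digits}(b). Hence, for $j>j_0$ and $t\in[t_{j+1},t_{j+2}]$,
\[
\sqrt{k_j}\,|\ft u(k_j,t)|=\sqrt{k_j}\,a_j\sim2^j,\qquad|\ft v(n_j,t)|=|b_j|\sim2^j .
\]
Since $T/(T-t)\le j+2$ on this interval, \eqref{rate} follows.
\end{proof}

\section{Appendix: On the Unforced System at the Regularity $\frac12$}

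In this section $f=g=0$, and $\ld=\frac{\g+1}{\g-1}$ is any number larger than $1$. Let $Y$ denote either $H^{\frac12}\times L^2$ or $\mathrm H^{s_1,\frac12}$ with $\frac14<s_1<\frac12$.

We use the local theory given by the bilinear estimates of \cite{AMP} and \cite[Propositions 3.1 and 3.2]{OH}, in the following form. There is $b\in(\frac12,1)$ such that data of norm at most $R$ in $Y$ have a solution on an interval $I$ whose length depends only on $R$. This solution is unique in the corresponding Bourgain space, depends continuously on the data in $C(I;Y)$, and satisfies
\begin{equation}\label{local}
\sup_k\jb k^{\frac12}\big\|e^{ik^2t}\ft u(k,t)\big\|_{H^b(I)}+\sup_n\big\|e^{i\g n|n|t}\ft v(n,t)\big\|_{H^b(I)}\le C(R).
\end{equation}

We assume that $\g$ admits long chains: for every $N$, there are integers
\begin{equation}\label{long}
N\le k^N_{-N}<\dots<k^N_N\qquad\text{with}\qquad|\Omega(k^N_{j-1},k^N_j)|<1/N .
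\end{equation}
If $\ld=p/q$ is rational, we may take $k_j^N=Np^{N+j}q^{N-j}$. For fixed $N$, condition \eqref{long} is open in $\g$. Hence it holds for all $N$ on a dense $G_\delta$ subset of $(1,\infty)$ containing the rationals. By \eqref{Omega}, $k_j^N-\ld k^N_{j-1}\to0$ as $N\to\infty$, uniformly in $j$. Put $n_j^N=k_j^N-k_{j-1}^N$ and $\kappa=\ld^{\frac12}-\ld^{-\frac12}$.

\begin{lemma}\label{LEM:limit}
Let $(u^N,v^N)$ be a sequence of solutions, bounded in $C([0,T];Y)$, with $\ft{v^N}(0,t)=\mu$ independent of $N$. Along a subsequence, for every $j\in\Z$, the functions
\[
P_j^N=(k_j^N)^{\frac12}e^{i((k_j^N)^2+\mu)t}\,\ft{u^N}(k_j^N,t),\qquad
Q_j^N=-ie^{i\g(n_j^N)^2t}\,\ft{v^N}(n_j^N,t)
\]
converge uniformly on $[0,T]$. The limits are bounded uniformly in $j$ and solve
\begin{equation}\label{lattice}
\dt P_j=\ld^{\frac12}Q_jP_{j-1}-\ld^{-\frac12}\cj{Q_{j+1}}P_{j+1},\qquad\dt Q_j=\kappa P_j\cj{P_{j-1}}.
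\end{equation}
\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(e^{i\mu t}u,v-\mu)$, we assume $\mu=0$. The bound \eqref{local} holds on $[0,T]$ uniformly in $N$. As $b>\frac12$, this gives the convergent subsequence.

Test the equations for $P_j^N$ and $Q_j^N$ against $\varphi\in C_c^\infty(0,T)$. Since $H^b$ is an algebra and $\varphi$ has compact support,
\[
\Big|\int\varphi h_1h_2e^{i\tau t}dt\Big|\lesssim_\varphi\jb\tau^{-b}\|h_1\|_{H^b}\|h_2\|_{H^b}.
\]

Let $k=k_j^N$. The term $\ft v(n)\ft u(k-n)$ in the equation for $P_j^N$ oscillates with $\tau=n(2k-n-\g|n|)$. The nonzero roots are $n_+=\frac{2k}{\g+1}$ and $n_-=-\frac{2k}{\g-1}$, and their distances to $n_j^N$ and $-n_{j+1}^N$ tend to $0$. For every other $n\ne0$, we have $|\tau|\gtrsim|n|\jb{n-n_\pm}$, where $\pm$ is the sign of $n$. The points $0,k,n_+,n_-$ are at mutual distances $\sim k$. Hence these other terms contribute
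\[
\lesssim\sum_{n\ne0}\frac{k^{\frac12}}{\jb{k-n}^{\frac12}|n|^b\jb{n-n_\pm}^b}\lesssim k^{1-2b}\longrightarrow0 .
\]

Similarly, let $n=n_j^N$. The term $\ft u(p+n)\cj{\ft u(p)}$ oscillates with $\tau=2n(p_*-p)$, where $p_*=\frac{\g-1}2n$ and $p_*-k_{j-1}^N\to0$. The terms with $p\ne k_{j-1}^N$ contribute
\[
\lesssim\sum_p\frac{n^{1-b}}{\jb p^{\frac12}\jb{p+n}^{\frac12}\jb{p-p_*}^b}\lesssim n^{1-2b}\longrightarrow0 .
\]
In the three remaining terms, the phases tend to $0$ by \eqref{long}, and the coefficients tend to those of \eqref{lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:free}]
The system \eqref{lattice} is a locally Lipschitz ODE in $\ell^\infty(\Z)\times\ell^\infty(\Z)$. For $\delta>0$, it has the solution
\[
P_j=Q_j=Z(t):=\frac\delta{1-\kappa\delta t}\qquad(j\in\Z).
\]

We begin with (b). Let $N$ run through a sequence that increases so fast that the numbers $k_j^N$, and also the numbers $n_j^N$, form a lacunary sequence. Set
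\[
\ft{u_0}(k_j^N)=\delta(k_j^N)^{-\frac12},\qquad\ft{v_0}(\pm n_j^N)=\pm i\delta ,
\]
and let the other coefficients vanish. These data have norm $O(\delta)$ in $\mathrm H^{s_1,\frac12}$. Suppose that the solution exists on $[0,\frac1{\kappa\delta}]$. Applying Lemma \ref{LEM:limit} to this one solution, we get a bounded solution of \eqref{lattice} on this interval with $P_j(0)=Q_j(0)=\delta$. By uniqueness it equals $Z$, which is unbounded. Hence the lifespan is at most $\frac1{\kappa\delta}$.

For (a), let $\mathcal O_R$ be the set of data in $H^{\frac12}\times L^2$ whose solution has norm larger than $R$ at some time of its forward lifespan. This set is open. By Baire's theorem, it suffices to show that it is dense.

Suppose that a ball with center $(u_0,v_0)$ and radius $\rho$ does not meet $\mathcal O_R$. All solutions starting in this ball then exist for all $t\geq0$ and are bounded by $R$. Fix a large integer $p$, and let $\delta=c\rho p^{-\frac12}$ with $c$ a small absolute constant. For $N>p$, add to $(u_0,v_0)$ the modes displayed above with $|j|\le p$. The resulting data lie in the ball.

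Since $\jb k^{\frac12}\ft{u_0}(k)\to0$ and $\ft{v_0}(n)\to0$, Lemma \ref{LEM:limit} gives, on any bounded time interval, a solution of \eqref{lattice} with
\[
P_j(0)=Q_j(0)=\delta\quad(|j|\le p),\qquad|P_j|,\ |Q_j|\le R'\quad(j\in\Z).
\]
Here $R'$ is a constant multiple of $R$. Choose $T<\frac1{\kappa\delta}$ with $Z(T)=2R'$, and put
\[
\Delta_l(t)=\max_{|j|\le l}\big(|P_j(t)-Z(t)|+|Q_j(t)-Z(t)|\big).
\]
On $[0,T]$ we have $\Delta_l\le6R'$. For $l\le p$, \eqref{lattice} gives $\Delta_l(t)\le CR'\int_0^t\Delta_{l+1}$. Iterating,
\[
R'\le\Delta_0(T)\le6R'\frac{(CR'T)^p}{p!}.
\]
Since $T\lesssim\rho^{-1}p^{\frac12}$, the right-hand side tends to $0$ as $p\to\infty$. This contradiction completes the proof.
\end{proof}

\end{document}
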